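# QUANTUM REPRESENTATIONS: OPTIMAL DEPTH AND SOURIAU'S EXISTENCE PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler has characterized the representation attached to a coadjoint orbit $X$ of an exponential Lie group by imposing Souriau's spectral condition on $X$ and on its successive reductions, up to $\frac12\dim X$ levels deep. We show that $\lceil\sqrt{\dim X}\,\rceil$ levels suffice, as do $\ell-1$ if the group has derived length $\ell$. Nilpotent examples show that the second bound is exact for every $\ell\ge3$, and that the first is optimal up to a factor $\sqrt2$. We also answer the question whether the full automorphism group of a prequantum bundle can meet Souriau's condition. It cannot over $\mathbf R^{2d}$ or a compact manifold, but over the punctured plane it can.

**Contents.** 0. Introduction. 1. Preliminaries. 2. Upper bounds. 3. Deep orbits. 4. The full automorphism group.

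## 0. Introduction

THE ORBIT METHOD attaches unitary representations to coadjoint orbits by construction, and one would like an intrinsic property that recognizes the result. Souriau [S88] proposed to call a representation *quantum* for an orbit $X$ if the matrix element $m(g)=(\varphi,g\varphi)$ of each unit vector satisfies

$$\Bigl|\sum_j c_j\,m(\exp Z_j)\Bigr|\le\sup_{x\in X}\Bigl|\sum_j c_j\,e^{i\langle x,Z_j\rangle}\Bigr| \tag{0.1}$$

for all complex $c_j$ and commuting $Z_j$. Ziegler [Z96] showed that this confines the joint spectrum of commuting observables to the Bohr closure of their classical range. That closure is often too large to tell orbits apart [Z96, H15]. He therefore dropped it, obtaining *0-quantum* representations, and called a representation *$n$-quantum* if the condition persists through $n$ reductions by abelian ideals. For an exponential group, with Kirillov-Bernat correspondence $\mathcal Q$, his Theorem 4.34 and its proof give

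$$U\text{ is }n\text{-quantum for }X\iff U\text{ is a multiple of }\mathcal Q(X),\qquad n=\tfrac12\dim X. \tag{0.2}$$

Call *depth* of $X$ the least $n=\nu(X)$ for which this equivalence holds. The same work gives a nilpotent orbit of depth 1, and leaves open whether deeper ones exist. The sequel [Z13] takes another direction, and we know of no later work on this number. Our main result is the following.

**0.3 Theorem.** *Let $X$ be a coadjoint orbit of an exponential Lie group of derived length $\ell$.*

(a) *If $\ell\le2$ then $\nu(X)=0$, and if $\ell\ge3$ then $\nu(X)\le\ell-1$.*

(b) *$\nu(X)(\nu(X)-1)\le\dim X$. In particular (0.2) holds with $n=\lceil\sqrt{\dim X}\,\rceil$.*

*Conversely:*

(c) *For each $\ell\ge3$, some nilpotent group of derived length $\ell$ has an orbit of depth exactly $\ell-1$.*

(d) *For each $n\ge1$, some nilpotent group has an orbit of dimension $2n(n+1)$ and depth at least $n$.*

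So (a) is best possible for every $\ell$, and no fixed $n$ works in (0.2). The greatest depth in dimension $\le D$ lies between $\sqrt{D/2}-\frac32$ and $\lceil\sqrt D\,\rceil$. We have not determined its constant factor.

Souriau meant (0.1) to apply above all to the group $\mathrm{Aut}(L)$ of automorphisms of a prequantum line bundle $L\to X$. There the thesis shows that the prequantization representation is not quantum, and raises the question whether any representation is [Z96, 4.50, 4.53]. According to [Z13, §3], this was unknown for every $X$ other than a point. Both answers occur.

**0.4 Theorem.** (a) *If $X$ covers a compact symplectic manifold of positive dimension, or is the product of such a covering with any symplectic manifold, then $\mathrm{Aut}(L)$ has no quantum representation.*

(b) *If $L$ is the restriction to $X=\mathbf R^2\setminus\{0\}$ of the prequantum bundle of the plane, then $\mathrm{Aut}(L)$ has one.*

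Part (a) includes $\mathbf R^{2d}$, hence by [P88] all orbits of exponential groups other than points. It also includes all such orbits of compact connected groups.

$$*\quad*\quad*\quad*$$

**Notation.** Lie algebras bear the german letters of their groups. We write $\mathfrak g^{(0)}=\mathfrak g,\ \mathfrak g^{(1)},\dots$ for the derived series and $C^1\mathfrak g=\mathfrak g,\ C^2\mathfrak g,\dots$ for the lower central series. The *core* of a subalgebra is the largest ideal it contains. Given an orbit $X=G(x)$, we let $\mathfrak o$ (resp. $\mathfrak c$) be the ideal of those $Z$ whose hamiltonian $\langle\,\cdot\,,Z\rangle$ is zero (resp. constant) on $X$. For a subspace $\mathfrak e$ we put $\mathfrak e^\perp=\{Z:\langle x,[Z,\mathfrak e]\rangle=0\}$.

## 1. Preliminaries

In Chapters 1–3 all groups are exponential: they are connected, simply connected and solvable, and no $\mathrm{ad}(Z)$ has a nonzero purely imaginary eigenvalue. Their Kirillov-Bernat map $\mathcal Q$ is a bijection from coadjoint orbits to classes of irreducible unitary representations [B72].

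**A. Reduction.** A subalgebra $\mathfrak a$ is *$X$-abelian* if $[\mathfrak a,\mathfrak a]\subset\mathfrak o$. Suppose that $\mathfrak a$ is also an ideal. Then the stabilizer $H$ of $p=x_{|\mathfrak a}$ is an exponential group with Lie algebra $\mathfrak h=\mathfrak a^\perp\supset\mathfrak a$. We call $Y=H(x_{|\mathfrak h})$ the *reduction* of $X$ at $p$. The hamiltonians of $\mathfrak a$ are constant on it.

**1.1 Proposition** [Z96, 3.14, A.1]. *We have $\dim X=\dim Y+2\dim(\mathfrak g/\mathfrak h)$. A form $z\in\mathfrak g^*$ lies in $X$ and restricts to $p$ iff $z_{|\mathfrak h}\in Y$.*

**B. Depth.** A nonzero unitary representation $U$ is *0-quantum* for $X$ if, for each $X$-abelian subalgebra $\mathfrak a$, the map $U\circ\exp_{|\mathfrak a}$ is a representation with spectral measure concentrated on $X_{|\mathfrak a}$.

**1.2 Proposition** [Z96, 3.9, 4.36]. *In the setting of (1.1), a 0-quantum $U$ equals $\mathrm{Ind}_H^GT$ for a unique $T$ such that $T\circ\exp_{|\mathfrak a}=e^{i\langle p,\cdot\rangle}\mathbf 1$. If $U=\mathcal Q(X)$ then $T=\mathcal Q(Y)$.*

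One calls $U$ *$(n+1)$-quantum* for $X$ if it is $n$-quantum and, for every $X$-abelian ideal, this $T$ is $n$-quantum for $Y$. The multiples of $\mathcal Q(X)$ are $n$-quantum for all $n$ [Z96, 4.34], so only the forward implication in (0.2) depends on $n$. From (1.2) we get, for any reduction,

$$\nu(X)\le\nu(Y)+1,\qquad\text{and}\qquad\nu(X)=0\ \text{ if }\ \mathfrak h=\mathfrak a. \tag{1.3}$$

Indeed, in the second case $T$ is a multiple of the character $\mathcal Q(\{p\})$. In particular points have depth 0.

## 2. Upper bounds

**A. The derived length.** Let $\delta(X)$ be the derived length of $\mathfrak g/\mathfrak c$. It vanishes just when $X$ is a point.

**2.1 Proposition.** *If $X$ is not a point, then $\nu(X)\le\delta(X)-1$, and there is an $X$-abelian ideal $\mathfrak a$ with $\mathfrak a^\perp\ne\mathfrak g$.*

**Proof.** Put $\delta=\delta(X)$ and $\mathfrak m=\mathfrak g^{(\delta-1)}+\mathfrak c$. Since $[\mathfrak m,\mathfrak m]\subset\mathfrak c$, the alternating form $B=\langle x,[\,\cdot\,,\cdot\,]\rangle$ on $\mathfrak m$ is independent of $x\in X$, hence $G$-invariant. Choose $\mathfrak a$ maximal among the $B$-isotropic ideals of $\mathfrak g$ contained in $\mathfrak m$. It is $X$-abelian, and we claim that

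$$\mathfrak m\cap\mathfrak a^\perp=\mathfrak a. \tag{2.2}$$

The left-hand side is an ideal. If it exceeds $\mathfrak a$, it contains an ideal $\mathfrak b\supset\mathfrak a$ with $\mathfrak b/\mathfrak a$ irreducible, hence of dimension 1 or 2. The form induced by $B$ on $\mathfrak b/\mathfrak a$ is nonzero, by maximality of $\mathfrak a$. So $\mathfrak b/\mathfrak a$ is a plane on which the solvable algebra $\mathfrak g$ acts irreducibly and with trace zero. This produces a nonzero purely imaginary eigenvalue, a contradiction which proves (2.2).

If $\mathfrak h=\mathfrak a^\perp$ were all of $\mathfrak g$, we would have $\mathfrak m=\mathfrak a\subset\mathfrak c$, contrary to the definition of $\delta$. If $\delta=1$, then $\mathfrak m=\mathfrak g$, so $\mathfrak h=\mathfrak a$ and $\nu(X)=0$. If $\delta>1$, then (2.2) gives $\mathfrak h^{(\delta-1)}\subset\mathfrak a$. Thus $\delta(Y)\le\delta-1$, and we conclude by induction from (1.3). **q.e.d.**

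**Proof of (0.3a).** Since $\delta(X)\le\ell$, only the case $\ell\le2$ remains. Let $\mathfrak a$ be a maximal $X$-abelian subalgebra containing $\mathfrak g^{(1)}$. Both $\mathfrak a$ and $\mathfrak h=\mathfrak a^\perp$ are ideals. So $[\mathfrak h,\mathfrak a]$ is an ideal annihilated by $x$, and lies in $\mathfrak o$. Then $\mathfrak a+\mathbf RZ$ is $X$-abelian for each $Z\in\mathfrak h$. Hence $\mathfrak h=\mathfrak a$, and (1.3) applies. **q.e.d.**

**B. The dimension.** The point is that a reduction which leaves a deep orbit must remove many dimensions. The first half of the next proof adapts the bound of Epstein and Thurston [E79] on the derived length of a transformation group.

**2.3 Lemma.** *Let $\mathfrak a$ be a maximal $X$-abelian ideal, and suppose that $\mathfrak h=\mathfrak a^\perp$ has codimension $k\ge1$. Then $\mathfrak h^{(k+1)}\subset\mathfrak a$, and consequently $\nu(Y)\le k$.*

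**Proof.** Let $\mathfrak z$ be the core of $\mathfrak h$, let $\mathfrak n$ be the nilpotent ideal $\mathfrak g^{(1)}$, and put $\mathfrak m=\mathfrak z\cap\mathfrak n$.

1\. *We have $\mathfrak h^{(k)}\subset\mathfrak m$.* Put $\mathfrak n_1=\mathfrak n$ if $\mathfrak h+\mathfrak n\ne\mathfrak g$, and $\mathfrak n_1=(\mathfrak h\cap\mathfrak n)+[\mathfrak n,\mathfrak n]$ otherwise. In the second case $\mathfrak n_1$ is normalized by $\mathfrak h$ and $\mathfrak n$, and is proper in $\mathfrak n$ by nilpotence. So in both cases $\mathfrak n_1$ is a nilpotent ideal of $\mathfrak g$ in which $\mathfrak h\cap\mathfrak n$ has codimension at most $k-1$.

A subalgebra of codimension $j$ in a nilpotent algebra is joined to it by $j$ inclusions of ideals of codimension 1, so it contains the $j$-th derived algebra. Thus the ideal $\mathfrak n_1^{(k-1)}$ lies in $\mathfrak h$, hence in $\mathfrak m$. It contains $\mathfrak h^{(k)}$ because $\mathfrak h^{(1)}\subset\mathfrak n_1$.

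2\. *We have $[\mathfrak m,\mathfrak m]\subset\mathfrak a$.* The ideal $[\mathfrak m,\mathfrak a]$ is annihilated by $x$, so lies in $\mathfrak o$. If the assertion fails, let $j\ge2$ be the largest index with $C^j\mathfrak m\not\subset\mathfrak a$. Then

$$[C^j\mathfrak m,C^j\mathfrak m]\subset C^{j+2}\mathfrak m\subset[\mathfrak m,\mathfrak a]\subset\mathfrak o .$$

So $\mathfrak a+C^j\mathfrak m$ is an $X$-abelian ideal, contradicting maximality.

Together these give $\mathfrak h^{(k+1)}\subset\mathfrak a$. So $\delta(Y)\le k+1$, and $\nu(Y)\le k$ by (2.1). **q.e.d.**

**Proof of (0.3b).** We use induction on $\dim X$, the case of a point being clear. By (2.1) there is a maximal $X$-abelian ideal with $k\ge1$. Writing $r=\nu(Y)$, we obtain from (1.1), (2.3) and (1.3)

$$\dim X=\dim Y+2k\ge r(r-1)+2r=(r+1)r\ge\nu(X)(\nu(X)-1).$$

**q.e.d.**

## 3. Deep orbits

To bound the depth from below we need a second orbit $X'$ which survives *every* chain of $n$ reductions. We first show that one chain controls the others, provided it starts with an ideal containing all $X$-abelian ideals.

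**A. Comparing two orbits.**

**3.1 Definition.** Let $X,X'$ be coadjoint orbits of $G$. We write $X'\preceq_0X$ if $X'_{|\mathfrak b}\subset X_{|\mathfrak b}$ for each $X$-abelian subalgebra $\mathfrak b$. Such a $\mathfrak b$ is then $X'$-abelian, and if it is an ideal the two projections are the same $G$-orbit.

We write $X'\preceq_{n+1}X$ if $X'\preceq_nX$ and, for each $X$-abelian ideal $\mathfrak b$, the reductions at a point of $X_{|\mathfrak b}$ satisfy $Y'\preceq_nY$. By conjugation the choice of this point is immaterial.

For linear forms $x,x'$ and a subalgebra $\mathfrak s$, we say that *$x'\preceq_nx$ on $\mathfrak s$* if the $S$-orbits of their restrictions are so related.

**3.2 Lemma.** *If $X'\preceq_nX$, then $\mathcal Q(X')$ is $n$-quantum for $X$. So if also $X'\ne X$, then $\nu(X)>n$.*

**Proof.** For $n=0$ this holds because $\mathcal Q(X')$ is 0-quantum for $X'$. The general case follows by induction from (1.2). **q.e.d.**

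The relation is insensitive to kernels and to constant hamiltonians:

**3.3 Lemma.** *Let $\pi:\mathfrak k\to\mathfrak g$ be a morphism and $\mathfrak a$ an ideal with $\mathfrak g=\pi(\mathfrak k)+\mathfrak a$. Suppose that $x,x'\in\mathfrak g^*$ agree on $\mathfrak a$ and vanish on $[\mathfrak g,\mathfrak a]$. Then $z\mapsto z\circ\pi$ is injective on $X\cup X'$ and maps $X,X'$ onto coadjoint orbits. Moreover $x'\preceq_nx$ on $\mathfrak g$ iff $x'\circ\pi\preceq_nx\circ\pi$ on $\mathfrak k$.*

**Proof.** The hamiltonians of $\mathfrak a$ are the same constants on $X$ and $X'$, so $\exp(\mathfrak a)$ acts trivially on both. This gives the first assertion.

Replacing an $X$-abelian $\mathfrak b$ by $\mathfrak b+\mathfrak a$ affects neither the inclusion in (3.1) nor, for an ideal, the reductions. So we need only test subalgebras of $\mathfrak g$ containing $\mathfrak a$, and likewise subalgebras of $\mathfrak k$ containing $\pi^{-1}(\mathfrak a)$. These correspond under $\mathfrak b\mapsto\pi^{-1}(\mathfrak b)$, compatibly with being abelian for the orbit, being an ideal, and taking stabilizers. This settles $n=0$.

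If $\mathfrak h$ is one of the stabilizers, then $\pi^{-1}(\mathfrak h)\to\mathfrak h$ again satisfies the hypotheses. The general case follows by induction. **q.e.d.**

**3.4 Lemma.** *Let $\mathfrak a$ be an ideal which is both $X$- and $X'$-abelian. Suppose that $x\in X$ and $x'\in X'$ have the same restriction $p$ to it, and put $\mathfrak h=\mathfrak a^\perp$. If $x'\preceq_nx$ on $\mathfrak h$, then $x'\preceq_nx$ on $\mathfrak g$.*

**Proof.** Let $Y,Y'$ be the reductions at $p$. We first show:

$(*)$ *If $\mathfrak b$ is an $X$-abelian subalgebra and $z'\in X'$ lies over $p$, then some $z\in X$ agrees with $z'$ on $\mathfrak a+\mathfrak b$.*

Indeed $\mathfrak b\cap\mathfrak h$ is $Y$-abelian, so some $y\in Y$ agrees with $z'$ on it. Any form $z$ equal to $y$ on $\mathfrak h$ and to $z'$ on $\mathfrak b$ will do, by (1.1). Since every point of $X'$ is conjugate to one over $p$, the case $n=0$ follows.

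Now assume the Lemma for $n$ and all groups, and suppose that $x'\preceq_{n+1}x$ on $\mathfrak h$. Then $X'\preceq_nX$. Let $\mathfrak b$ be an $X$-abelian ideal. By $(*)$ we may assume that $x$ and $x'$ agree on $\mathfrak a+\mathfrak b$. Put $\mathfrak l=\mathfrak b^\perp$ and $\mathfrak k=\mathfrak h\cap\mathfrak l$; these are the same for $x$ and $x'$. We must show that $x'\preceq_nx$ on $\mathfrak l$.

We have $\mathfrak e^{\perp\perp}=\mathfrak e+\mathfrak g^\perp$ for any subspace $\mathfrak e$, and $\mathfrak g^\perp\subset\mathfrak k$. Hence $(\mathfrak b\cap\mathfrak h)^\perp=\mathfrak l+\mathfrak a$ and $(\mathfrak a\cap\mathfrak l)^\perp=\mathfrak h+\mathfrak b$, and so

$$\mathfrak h\cap(\mathfrak b\cap\mathfrak h)^\perp=\mathfrak k+\mathfrak a,\qquad\mathfrak l\cap(\mathfrak a\cap\mathfrak l)^\perp=\mathfrak k+\mathfrak b. \tag{3.5}$$

As $\mathfrak b\cap\mathfrak h$ is a $Y$-abelian ideal of $\mathfrak h$, the hypothesis and the first equality give $x'\preceq_nx$ on $\mathfrak k+\mathfrak a$. Apply (3.3) to the inclusions of $\mathfrak k$ in $\mathfrak k+\mathfrak a$ and in $\mathfrak k+\mathfrak b$. This gives the same relation on $\mathfrak k$, and then on $\mathfrak k+\mathfrak b$.

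Finally $\mathfrak a\cap\mathfrak l$ is an ideal of $\mathfrak l$, abelian for both reductions, and its stabilizer is $\mathfrak k+\mathfrak b$ by the second equality. So the induction hypothesis gives $x'\preceq_nx$ on $\mathfrak l$. **q.e.d.**

**B. Adding a level.** Let $\mathfrak v$ be a nilpotent Lie algebra and $\mathfrak s$ a subalgebra of codimension $k$. In Malcev coordinates $u_1,\dots,u_k$, the space $V/S$ is $\mathbf R^k$ with a polynomial action. Each polynomial lies in a finite-dimensional $V$-module on which $\mathfrak v$ acts nilpotently [C90, §1.2].

Let $\mathfrak f$ be the module generated by $1$, the $u_i$ and the $u_i^2$, regarded as an abelian Lie algebra. Then $\mathfrak g=\mathfrak v\ltimes\mathfrak f$ is nilpotent. (Overgroups built from polynomials were used in [A09] to separate orbits. Here they will delay the separation.)

**3.6 Proposition.** *Suppose that the core $\mathfrak z$ of $\mathfrak s$ is central in $\mathfrak v$. Let $y,y'\in\mathfrak s^*$ agree on $\mathfrak z$ and have distinct orbits $Y'\preceq_nY$. Then $\mathfrak g$ has distinct orbits $X'\preceq_{n+1}X$ with $\dim X=\dim Y+2k$.*

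**Proof.** Let $x$ (resp. $x'$) be a form on $\mathfrak g$ equal to $y$ (resp. $y'$) on $\mathfrak s$, and to evaluation at the base point of $V/S$ on $\mathfrak f$. The elements of $\mathfrak v$ acting trivially on $V/S$ are those of $\mathfrak z$. So $\mathfrak a=\mathfrak z+\mathfrak f$ is an abelian ideal on which $x$ and $x'$ agree. Since $\mathfrak f$ contains the coordinates, its stabilizer is $\mathfrak h=\mathfrak s\ltimes\mathfrak f$.

By (3.3) the two reductions are distinct, and $x'\preceq_nx$ on $\mathfrak h$. Hence $X\ne X'$, and (1.1) gives the dimension.

We claim that every $X$-abelian ideal $\mathfrak b$ lies in $\mathfrak a$. The set $X_{|\mathfrak f}$ consists of the evaluations at all points, so $\mathfrak o\cap\mathfrak f=0$. Let $Z+f\in\mathfrak b$, with $Z\in\mathfrak v$. For $\phi\in\mathfrak f$ we have $Z\phi\in\mathfrak b$, and therefore $Z^2\phi\in[\mathfrak b,\mathfrak b]\cap\mathfrak f=0$. The identity

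$$Z^2(u_i^2)=2u_i\,Z^2u_i+2(Zu_i)^2$$

now forces $Zu_i=0$ for all $i$. So $Z\in\mathfrak z$, as claimed.

Consequently $\mathfrak b^\perp\supset\mathfrak h$. Applying (3.4) to the algebra $\mathfrak b^\perp$ and its ideal $\mathfrak a$, we get $x'\preceq_nx$ on $\mathfrak b^\perp$. This holds for every $\mathfrak b$, including $\mathfrak b=0$, which is to say that $X'\preceq_{n+1}X$. **q.e.d.**

**C. Two towers.** Both start from the following.

**3.7 Example** [Z96, 4.38]. Let $\mathfrak m$ have basis $e_1,\dots,e_6$ and nonzero brackets

$$[e_6,e_5]=-e_4,\quad[e_6,e_4]=-e_3,\quad[e_6,e_3]=-e_2,\quad[e_5,e_2]=-e_1,\quad[e_4,e_3]=e_1 .$$

The orbits $Y_c$ through $(1,0,0,0,0,c)$ are distinct and 4-dimensional. It is proved *loc. cit.* that for $c'>c$ the projection of $Y_{c'}$ to the dual of any $Y_c$-abelian subalgebra lies in that of $Y_c$. In other words $Y_{c'}\preceq_0Y_c$.

Note that $\mathfrak m^{(2)}=\mathbf Re_1$ is the center. Hence the subalgebra $\mathrm{span}(e_2,e_3,e_6)$, of codimension 3, has core zero.

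**Proof of (0.3d).** By (3.2) it is enough to construct, for each $n\ge1$, a nilpotent algebra $\mathfrak m$ with

- distinct orbits $Y'\preceq_{n-1}Y$, where $\dim Y=2n(n+1)$;
- a subalgebra $\mathfrak m_0$ of codimension $2n+1$ and core zero.

Example 3.7 is the case $n=1$. Given the case $n$, put

$$\mathfrak p=\mathfrak m\oplus\bigoplus_{j\ge1}t^jC^j\mathfrak m\subset\mathfrak m[t],\qquad\mathfrak v=\mathbf R\partial_t\ltimes\mathfrak p,\qquad\mathfrak s=\{Z\in\mathfrak p:Z(0)\in\mathfrak m_0\}.$$

Assigning degree $1$ to $\partial_t$ and $2i-j$ to $t^jC^i\mathfrak m$, for $i\ge\max(j,1)$, defines a finite filtration of $\mathfrak v$ in positive degrees. So $\mathfrak v$ is nilpotent.

The subalgebra $\mathfrak s$ has codimension $k=2n+2$, and its core is zero. Indeed a nonzero ideal inside it is stable under $\partial_t$, so meets $\mathfrak m$ in a nonzero ideal contained in $\mathfrak m_0$.

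Evaluation at $t=1$ maps $\mathfrak s$ onto $\mathfrak m$. Pulling $Y,Y'$ back by (3.3) and applying (3.6), we obtain distinct orbits $X'\preceq_nX$ of $\mathfrak g=\mathfrak v\ltimes\mathfrak f$, with

$$\dim X=2n(n+1)+2(2n+2)=2(n+1)(n+2).$$

Let $\mathfrak f_0\subset\mathfrak f$ consist of the functions vanishing at the base point. Then $\mathfrak s\ltimes\mathfrak f_0$ has codimension $2n+3$. An ideal inside it meets $\mathfrak f$ in functions that vanish everywhere, hence meets it trivially and centralizes it. As $\mathfrak v$ acts faithfully on $\mathfrak f$, this ideal lies in $\mathfrak f$ and is zero. This completes the induction. **q.e.d.**

**Proof of (0.3c).** Suppose given a nilpotent $\mathfrak m$ with distinct orbits $Y'\preceq_nY$, a central ideal $\mathfrak e$ on which they have the same restriction, and $\delta\ge2$ with $\mathfrak m^{(\delta)}\subset\mathfrak e$. We shall construct a nilpotent $\mathfrak g$ with $\mathfrak g^{(\delta+1)}=0$ and distinct orbits $X'\preceq_{n+1}X$.

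This suffices. Start from (3.7) with $\mathfrak e=\mathbf Re_1$, $\delta=2$, $n=0$, and continue with $\mathfrak e=0$. For each $\ell\ge3$ we get derived length at most $\ell$ and, by (3.2), depth at least $\ell-1$. Both are then equalities by (0.3a).

Fix $N$ with $C^N\mathfrak m=0$. Let $\Lambda$ be the free Lie algebra on $\xi_0,\dots,\xi_r$, where $r=\dim\mathfrak m$, and put $\mathfrak r=\Lambda/(\Lambda^{(\delta)}+C^{N+1}\Lambda)$. Let $\mathfrak r_1$ be its subalgebra generated by $\xi_1,\dots,\xi_r$. We claim that

$$W\in\mathfrak r_1\ \text{ and }\ [\xi_0,W]\in\mathfrak r_1\quad\Longrightarrow\quad W\in C^N\mathfrak r. \tag{3.8}$$

The grading by degree in $\xi_0$ shows that $[\xi_0,W]=0$. By the total grading, it is enough to see that a homogeneous Lie polynomial $P$ in $\xi_1,\dots,\xi_r$ with $[\xi_0,P]\in\Lambda^{(\delta)}$ lies in $\Lambda^{(\delta)}$. This is clear in degree 1, since $\Lambda^{(\delta)}$ has no quadratic terms.

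Otherwise, suppose $P\in\Lambda^{(i)}\setminus\Lambda^{(i+1)}$ with $1\le i<\delta$. The Magnus-Shmel'kin embedding [S73] realizes $\Lambda^{(i)}/\Lambda^{(i+1)}$ inside a free module over the enveloping algebra of $\Lambda/\Lambda^{(i)}$. That algebra has no zero divisors, and $\xi_0$ is nonzero in it. So $[\xi_0,P]\notin\Lambda^{(i+1)}$, a contradiction which proves (3.8).

Choose a morphism $\rho:\mathfrak r\to\mathfrak m/\mathfrak e$ with $\rho(\xi_0)=0$ and $\rho(\mathfrak r_1)=\mathfrak m/\mathfrak e$, and put

$$\mathfrak v=\{(Z,W)\in\mathfrak m\times\mathfrak r:Z+\mathfrak e=\rho(W)\},\qquad\mathfrak s=\{(Z,W)\in\mathfrak v:W\in\mathfrak r_1\}.$$

Bracketing with $(0,\xi_0)$ and using (3.8), we see that the core $\mathfrak z$ of $\mathfrak s$ lies in $\mathfrak e\times C^N\mathfrak r$. So it is central. Moreover the pull-backs of $Y,Y'$ by the surjection $\mathfrak s\to\mathfrak m$ agree on it. Thus (3.3) and (3.6) apply.

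Finally $\mathfrak v^{(\delta)}\subset\mathfrak e\times0\subset\mathfrak z$. So $\mathfrak g^{(\delta)}$ lies in the abelian ideal $\mathfrak z+\mathfrak f$, and $\mathfrak g^{(\delta+1)}=0$. **q.e.d.**

**3.9 Remark.** The proof shows that for every $n\ge1$ some nilpotent group has an $n$-quantum representation which is not $(n+1)$-quantum. The case $n=1$ provides the examples anticipated in [Z96, §4.4].

## 4. The full automorphism group

Now $X$ is a symplectic manifold, and $L$ a hermitian line bundle with connection whose curvature is the symplectic form. A function $H\in C^\infty(X)$ is *complete* if its hamiltonian vector field is. We then write $e^H\in\mathrm{Aut}(L)$ for the time 1 map of its lifted flow. A constant $c$ gives multiplication by $e^{ic}$.

Following [Z13, §1], a nonzero unitary representation $U$ of $\mathrm{Aut}(L)$ is *quantum* if

$$\Bigl\|\sum_jc_j\,U(e^{H_j})\Bigr\|\le\sup_X\Bigl|\sum_jc_j\,e^{iH_j}\Bigr| \tag{4.1}$$

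whenever the $H_j$ are complete and Poisson commute. The operator on the left is normal, so this is just (0.1) for all unit vectors. No continuity is assumed.

**A. Nonexistence.** Lie algebra representations of $C^\infty(M)$ by bounded operators, for compact $M$, are known to be trivial up to the mean value [G00, Thm 18]. But (4.1) gives no additivity for noncommuting functions, so we work in the group. Step 1 below is modelled on the vanishing of quasi-states on displaceable sets [E06].

We use Banyaga's theorem [B78]: for a compact connected symplectic manifold $M$, the group $\mathrm{Ham}(M)$ is simple and its universal cover is perfect.

**Proof of (0.4a).** Let $q:X\to M$ be the projection onto the compact manifold, which we may take connected. Each time-dependent hamiltonian $F$ on $M$ pulls back to one on $X$ whose flow is complete. Let $g_F\in\mathrm{Aut}(L)$ be the resulting time 1 map.

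The $g_F$ form a group $\Gamma$ which maps onto $\mathrm{Ham}(M)$. An element of the kernel preserves all pulled-back hamiltonians, so this kernel is central in $\Gamma$. Suppose that $U$ is quantum.

1\. *There is a nonzero $H\ge0$ on $M$ such that $U(g_{tH})=1$ for all $t$.* Choose $K$ with $\sup|K|\le\frac14$ whose time 1 map $\phi$ is not the identity. Choose $H\ge0$, nonzero, so that $H$ and $H'=H\circ\phi^{-1}$ have disjoint supports. Put

$$u=U(g_K),\qquad A=U(g_{tH})-1,\qquad A'=uAu^{-1}=U(g_{tH'})-1 .$$

By (4.1) we have $\|u-1\|\le\frac14$, and so $\|A-A'\|\le\frac12\|A\|$. Also $(e^{itH}-1)(e^{itH'}-1)=0$. So (4.1), applied to $t(H+H')$, $tH$, $tH'$ and $0$, gives $AA'=0$. As $A$ is normal,

$$\|A\|^2=\|A^2\|=\|A(A-A')\|\le\tfrac12\|A\|^2,$$

and $A=0$.

2\. *$U(\Gamma)$ is abelian.* By step 1, the kernel of $U$ in $\Gamma$ projects to a nontrivial normal subgroup of $\mathrm{Ham}(M)$, hence onto it. So $U(\Gamma)$ is the image of a central subgroup.

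3\. *$U(g_F)=1$ whenever each $F_t$ has mean zero.* Along a homotopy of hamiltonian paths with fixed ends, the zero-curvature equation between the mean-zero hamiltonians of the two parameters holds exactly, since its error is a constant of mean zero. The equation lifts to $L$. So $F\mapsto g_F$ defines a morphism from the universal cover of $\mathrm{Ham}(M)$ to $\Gamma$. That cover is perfect, so step 2 gives the assertion.

Let $h>0$ be the mean of $H$. By (4.1), the constant $th$ is represented by $e^{ith}$. Hence $1=U(g_{tH})=U(g_{t(H-h)})\,e^{ith}=e^{ith}$ for all $t$, which is absurd. **q.e.d.**

**B. The punctured plane.** We use coordinates in which

$$X=(0,\infty)\times\mathbf R/\mathbf Z,\qquad\omega=dp\wedge d\theta,\qquad L=X\times\mathbf C,\qquad\varpi=p\,d\theta+\frac{dz}{iz}.$$

Let $F$ be a time-dependent hamiltonian on a region of the cylinder $\mathbf R\times\mathbf R/\mathbf Z$, with end map $\phi_F$. Its *action* and *winding* are the integrals along trajectories

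$$S_F=\int(F-p\,\partial_pF)\,dt,\qquad\Theta_F=\int\partial_pF\,dt .$$

The lifted flow ends at $(x,z)\mapsto(\phi_F(x),ze^{iS_F(x)})$, and $dS_F=p\,d\theta-\phi_F^*(p\,d\theta)$. If $F$ has compact support and $\langle F\rangle=\iint F\omega\,dt$, integration by parts gives

$$\int S_F\,\omega=2\langle F\rangle. \tag{4.2}$$

We write $F*F'$ for the concatenation of two hamiltonians.

Given $0<a<b$, complete the cylinder $|p-a|<b$ by two poles into a sphere $\Sigma$ of area $2b$, with equator $E=\{p=a\}$. Entov and Polterovich [E03, Thm 1.3] constructed a homogeneous quasimorphism $\mu_0$ on the hamiltonian group of the sphere of area 1, equal to the Calabi invariant on displaceable discs. Rescale it by putting $\mu(F)=\langle F\rangle/2b-2b\,\mu_0(\phi_F)$. With a constant $C$ independent of $a$ and $b$, we then have:

(i) $\mu(F)$ depends only on $\phi_F$ and $\langle F\rangle$, and $|\mu(F*F')-\mu(F)-\mu(F')|\le Cb$.

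(ii) $\mu(F)=0$ if $F$ has compact support in an open hemisphere.

(iii) For time-independent $F$, the number $\zeta(F)=\mu(F)$ is the value of the median quasi-state. It satisfies $|\zeta(F)|\le\sup|F|$, $\zeta(p)=a$, and $\zeta(f\circ F)=f(\zeta(F))$ for smooth $f:\mathbf R\to\mathbf R$ [E07, §1.3, Example 1.2].

Capping an annulus into a sphere in this way goes back to [E03], and quasimorphisms with defects tending to zero appear in [C22]. We shall let the spheres shrink toward the puncture.

**4.3 Lemma.** *Let $F$ have compact support away from the poles. Suppose that near $E$ the map $\phi_F$ is the identity, with action $S$ and winding $w$. Then $|\mu(F)-S-wa|\le2Cb$.*

**Proof.** Let $h(p)$ vanish near the poles and equal $S+wp$ near $E$. Since $w$ is an integer, $\phi_h$ is also the identity near $E$, with action $S$ and winding $w$. By (iii), $\zeta(-h)=-S-wa$.

Put $F'=F*(-h)$. Then $\phi_{F'}$ preserves each of the two half-cylinders, and near both ends of each it is the identity with zero action and zero winding. Zero winding makes it isotopic to the identity with compact support, symplectically so by Moser's argument. Zero action makes its flux vanish. So on these half-cylinders it is generated by compactly supported hamiltonians $F_\pm$ [M17, Ch. 10].

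On its half-cylinder the action of $F_\pm$ equals $S_{F'}$, since both have compact support and the same differential. Hence $\langle F'\rangle=\langle F_+\rangle+\langle F_-\rangle$ by (4.2). So (i) and (ii) give $|\mu(F')|=|\mu(F_+*F_-)|\le Cb$, and one more use of (i) concludes. **q.e.d.**

For each triple $\varepsilon=(a,b,c)$ with $0<2c<a<b/2$, choose a smooth function $\beta(p)$ supported in $(c,b)$ and equal to 1 on $[2c,b/2]$. Put $\zeta_\varepsilon(H)=\zeta(\beta H)$, computed on $\Sigma$.

Fix an ultrafilter on $(0,\infty)$ converging to 0. Let $\mathrm{Lim}=\lim_b\lim_a\lim_c$ be the iterated limit along it, taken first in $c$. We write $o(1)$ for a quantity whose modulus has $\mathrm{Lim}$ zero.

**4.4 Lemma.** *Let $H_1,\dots,H_m$ be complete functions such that $H_1*\dots*H_m$ ends at the identity of $X$, and let $S$ be its (constant) action. For each $\varepsilon$, let $F_j$ be any smooth function on $\Sigma$ which vanishes near the poles and equals $H_j$ where $2c\le p\le b/2$. Then*

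$$\zeta(F_1)+\dots+\zeta(F_m)=S+o(1).$$

**Proof.** The winding of the concatenated isotopy is a constant integer $w$. Fix $b$. The initial points of trajectories that meet the circle $p=b/2$ form a compact subset of $X$. So for small $a$, the trajectories starting on $E$ stay in $p<b/2$. They sweep out a compact set, so for small $c$ they also stay in $p>2c$.

For such $\varepsilon$, the isotopy of $F_1*\dots*F_m$ agrees with the given one near $E$. By (4.3) and (i), the sum differs from $S$ by at most $|w|a+(m+1)Cb$. **q.e.d.**

**Proof of (0.4b).** Let $G_0$ be the normal subgroup of $\mathrm{Aut}(L)$ generated by the $e^H$, for complete $H$. A product of these which equals the identity has action in $2\pi\mathbf Z$. Also $\zeta_\varepsilon(tH)=t\zeta_\varepsilon(H)$ by (iii). So (4.4) shows that

$$\chi(e^{H_1}\cdots e^{H_m})=\mathrm{Lim}\,\exp\bigl(i\zeta_\varepsilon(H_1)+\dots+i\zeta_\varepsilon(H_m)\bigr)$$

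is a well-defined character of $G_0$. Three further applications of (4.4) give, for commuting complete $H,K$ and smooth $f$ with $f(0)=0$,

$$\begin{aligned}\zeta_\varepsilon(1)&=1+o(1),\\ \zeta_\varepsilon(H+K)&=\zeta_\varepsilon(H)+\zeta_\varepsilon(K)+o(1),\\ \zeta_\varepsilon(f\circ H)&=f(\zeta_\varepsilon(H))+o(1).\end{aligned} \tag{4.5}$$

For the first, take $m=1$ and $H_1=1$. For the second, take $H$, $K$ and $-H-K$. Their action is zero, because after scaling all three by $t$ it is a continuous function of $t$ with values in $2\pi\mathbf Z$. For the third, take $f\circ H$ and $-f\circ H$, cut off respectively as $\beta\cdot(f\circ H)$ and $-f\circ(\beta H)$, and use (iii).

Now let $H_1,\dots,H_n$ be complete and commute. All smooth functions of them are again complete and commute. On the bounded real ones, $\lambda=\mathrm{Lim}\,\zeta_\varepsilon$ is a linear functional by (4.5), and $|\lambda(P)|\le\sup|P|$ by (iii). Its complex-linear extension obeys the same bound, as one sees by multiplying $P$ by a phase.

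Applying (4.5) with $f=\sin$ and $f=\cos-1$, we find $\lambda(e^{iH_j})=\chi(e^{H_j})$. Therefore

$$\Bigl|\sum_jc_j\,\chi(e^{H_j})\Bigr|=\Bigl|\lambda\Bigl(\sum_jc_je^{iH_j}\Bigr)\Bigr|\le\sup_X\Bigl|\sum_jc_je^{iH_j}\Bigr| .$$

The conjugates of $\chi$ under $\mathrm{Aut}(L)$ satisfy the same inequalities. Induce $\chi$ from $G_0$ to $\mathrm{Aut}(L)$, as discrete groups. The result restricts on $G_0$ to a direct sum of such conjugates, so it satisfies (4.1). **q.e.d.**

**4.6 Remarks.** (a) All observables commute in this representation, which is concentrated at the puncture. So it meets Souriau's definition without being a quantization in any physical sense. It does show that (0.4a) cannot hold for all $X$, nor even for all coadjoint orbits: the punctured plane is symplectomorphic to a half-cone orbit of $\mathbf{SL}(2,\mathbf R)$.

(b) We have no criterion that decides existence for every pair $(X,L)$. The case of $T^*S^2$, for instance, is not settled here.

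## References

[A09] D. Arnal, M. Selmi and A. Zergane, *Séparation des représentations par des surgroupes quadratiques*, arXiv:0906.2057.

[B72] P. Bernat et al., *Représentations des groupes de Lie résolubles*, Dunod, Paris, 1972.

[B78] A. Banyaga, *Sur la structure du groupe des difféomorphismes qui préservent une forme symplectique*, Comment. Math. Helv. **53** (1978) 174–227.

[C90] L. Corwin and F. P. Greenleaf, *Representations of Nilpotent Lie Groups and Their Applications, Part 1*, Cambridge University Press, 1990.

[C22] D. Cristofaro-Gardiner, V. Humilière, C. Y. Mak, S. Seyfaddini and I. Smith, *Quantitative Heegaard Floer cohomology and the Calabi invariant*, Forum Math. Pi **10** (2022) e27.

[E79] D. B. A. Epstein and W. P. Thurston, *Transformation groups and natural bundles*, Proc. London Math. Soc. **38** (1979) 219–236.

[E03] M. Entov and L. Polterovich, *Calabi quasimorphism and quantum homology*, Int. Math. Res. Not. (2003) 1635–1676; arXiv:math/0205247.

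[E06] M. Entov and L. Polterovich, *Quasi-states and symplectic intersections*, Comment. Math. Helv. **81** (2006) 75–99.

[E07] M. Entov, L. Polterovich and F. Zapolsky, *Quasi-morphisms and the Poisson bracket*, Pure Appl. Math. Q. **3** (2007) 1037–1055; arXiv:math/0605406.

[G00] M. J. Gotay, *Obstructions to quantization*, arXiv:math-ph/9809011.

[H15] R. Howe and F. Ziegler, *Bohr density of simple linear group orbits*, Ergodic Theory Dynam. Systems **35** (2015); arXiv:1211.3783.

[M17] D. McDuff and D. Salamon, *Introduction to Symplectic Topology*, 3rd ed., Oxford University Press, 2017.

[P88] N. V. Pedersen, *On the symplectic structure of coadjoint orbits of (solvable) Lie groups and applications. I*, Math. Ann. **281** (1988) 633–669.

[S73] A. L. Shmel'kin, *Wreath products of Lie algebras and their application in the theory of groups*, Trudy Moskov. Mat. Obshch. **29** (1973) 247–260.

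[S88] J.-M. Souriau, *Quantification géométrique*, in Physique quantique et géométrie, Hermann, Paris, 1988, 141–193.

[Z96] F. Ziegler, *Méthode des orbites et représentations quantiques*, Thèse, Université de Provence, 1996; arXiv:1011.5056. (Numbers refer to its first article.)

[Z13] F. Ziegler, *Localized quantum states*, arXiv:1310.7882.
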